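# The critical exponent for 2D quasilinear wave equations with general large oscillatory initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 2D equation $g^{\alpha\beta}(\partial\phi)\partial^2_{\alpha\beta}\phi=0$, where $g=m+O(|\partial\phi|^k)$ and $k\ge2$, for arbitrary compactly supported data of size $\delta^{2-\varepsilon_0}$ and wavelength $\delta$. For outgoing short pulses under the $k$-th order null condition, Ding, Xin and Yin found the critical exponent $\frac{k}{k+1}$. We remove the short pulse ansatz and show that the critical exponent for uniform regularity becomes $\frac12-\frac1k$. Below it, all such data have global smooth solutions with uniform Sobolev bounds. Above it, a fixed Sobolev norm can exceed every power of $\delta^{-1}$ within unit time. This happens even for the relativistic membrane equation, so the null conditions do not prevent it. The mechanism is a focus which moves at the characteristic speed, traps a weak wave and raises its frequency exponentially. We also prove that Gaussian random data give global solutions with overwhelming probability in the larger range $\varepsilon_0<1-\frac1k$.

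**Keywords:** Quasilinear wave equation, large oscillatory data, higher-order null condition, critical exponent, local smoothing, trapped characteristics, random data

## 1. Introduction

### 1.1. Main results

We are concerned with the Cauchy problem
$$
\sum_{\alpha,\beta=0}^2g^{\alpha\beta}(\partial\phi)\partial^2_{\alpha\beta}\phi=0\quad\text{in }[0,\infty)\times\mathbb R^2,\qquad(\phi,\partial_t\phi)|_{t=0}=(\phi_0,\phi_1).\tag{1.1}
$$
The coefficients are smooth and symmetric, $g^{00}=-1$, and
$$
g^{\alpha\beta}(U)=m^{\alpha\beta}+G^{\alpha\beta}(U)+O(|U|^{k+1}),\tag{1.2}
$$
where $m=\operatorname{diag}(-1,1,1)$ and the $G^{\alpha\beta}$ are homogeneous polynomials of degree $k\ge2$. For $\omega,\omega'\in\mathbb S^1$ put $\hat\omega=(-1,\omega)$ and
$$
\mathcal G(\omega,\omega')=G^{\alpha\beta}(\hat\omega')\,\hat\omega_\alpha\hat\omega_\beta .
$$
This number measures how a wave travelling in the direction $\omega'$ changes the speed of a wave travelling in the direction $\omega$. The $k$-th order null condition is
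$$
\mathcal G(\omega,\omega)\equiv0.\tag{1.3}
$$

A family of data $(\phi_0,\phi_1)$, depending on a small parameter $\delta>0$, is called *admissible* if it is supported in $\{|x|\le1\}$ and
$$
|\partial_x^\alpha\phi_0|+\delta|\partial_x^\alpha\phi_1|\le C_\alpha\,\delta^{2-\varepsilon_0-|\alpha|}\quad\text{for all }\alpha,\tag{1.4}
$$
with $C_\alpha$ independent of $\delta$. No profile, angular regularity or outgoing condition is imposed. For $\varepsilon_0>0$ such data may be arbitrarily large in the scale-invariant space $\dot H^2\times\dot H^1$. Set
$$
\varepsilon_k^\sharp=\frac12-\frac1k .
$$

**Theorem 1.1.**

*(i) Let $\varepsilon_0<\varepsilon_k^\sharp$, and if $k=2$ assume (1.3). For every admissible family, every integer $J$ and all sufficiently small $\delta$, problem (1.1) has a global smooth solution, and*
$$
\sup_{t\ge0}\|\partial\phi(t)\|_{H^j}\lesssim\delta^{1-\varepsilon_0-j},\qquad0\le j\le J.\tag{1.5}
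$$

*(ii) Suppose $\mathcal G\not\equiv0$; condition (1.3) may or may not hold. There is an integer $s_0$, depending only on the equation, with the following property. For every $\varepsilon_0>\varepsilon_k^\sharp$ there are an admissible family and times $t_\delta\in(0,1)$ such that $\phi$ is smooth on $[0,t_\delta]\times\mathbb R^2$, $\partial\phi$ tends to zero uniformly there, and*
$$
\lim_{\delta\to0}\delta^{K}\|\partial\phi(t_\delta)\|_{H^{s_0}}=\infty\quad\text{for every }K.\tag{1.6}
$$

Typical data behave better than those in (ii). Let $(\mathsf g_0,\mathsf g_1)$ be a centered Gaussian field on $\mathbb R^2$ with smooth sample paths, whose law is invariant under translations and rotations. Given $\chi_0,\chi_1\in C_c^\infty(\{|x|<1\})$, let
$$
\phi_0=\delta^{2-\varepsilon_0}\chi_0(x)\,\mathsf g_0(x/\delta),\qquad\phi_1=\delta^{1-\varepsilon_0}\chi_1(x)\,\mathsf g_1(x/\delta).\tag{1.7}
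$$

**Theorem 1.2.** *Let $\varepsilon_0<1-\frac1k$, and if $k=2$ assume (1.3). Then for every $N$, problem (1.1) with the data (1.7) has a global smooth solution with probability at least $1-C_N\delta^N$.*

**Remark 1.1.** Short pulses are the admissible families of the form $\delta^{2-\varepsilon_0}f(\frac{r-1}\delta,\omega)$. They originate in Christodoulou's work [5], and were used to construct large global solutions of nonlinear wave equations in [15] and [8]. Under (1.3) and an outgoing constraint, Ding, Xin and Yin proved global existence for $\varepsilon_0<\frac k{k+1}$ in [8]. In [9] they proved blowup beyond this exponent when the next null condition fails. Theorem 1.1 shows that for $\varepsilon_k^\sharp<\varepsilon_0<\frac k{k+1}$ uniform regularity depends on the shape of the data and not only on their size. For general data with $k\ge3$, the critical exponent is the same with or without (1.3).

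**Remark 1.2.** For the relativistic membrane equation, $k=2$ and $\mathcal G=-(1-\omega\cdot\omega')^2$, so all the results apply. Small data are global by Alinhac's theorem [2], and the best local theory known to us lies above $H^2$ (see [1]). By (ii), there are smooth data tending to zero in $C^{1,\alpha}\times C^\alpha$, for any given $\alpha<1$, whose solutions satisfy (1.6). By Theorem 1.2, random data are global for all $\varepsilon_0<\frac12$.

**Remark 1.3.** The use of randomization beyond deterministic thresholds goes back to Bourgain [3] and Burq–Tzvetkov [4]. For a quasilinear problem on long finite time intervals, see Deng–Ionescu–Pusateri [7].

**Remark 1.4.** Part (ii) excludes every polynomial bound, but it does not assert that a singularity forms. We have not proved blowup in this range. We also leave open the endpoint $\varepsilon_0=\varepsilon_k^\sharp$, and we do not claim that the exponent in Theorem 1.2 is optimal.

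### 1.2. Sketch of the proof

Let $A=\delta^{1-\varepsilon_0}$ be the initial size of $\partial\phi$. Focusing can raise it to $B=A\delta^{-1/2}$. Then $\partial g$ has size $\delta^{-1}B^k$, which is small exactly when $\varepsilon_0<\varepsilon_k^\sharp$.

- For Theorem 1.1(i), the Sobolev inequality only gives $|\partial\phi|\lesssim A\delta^{-1}$, which is too large. The local smoothing theorem of Guth, Wang and Zhang [11] shows that a free wave can have size $B$ only on a small set. Consequently the nonlinear correction is smaller than $\delta B$ in energy, and the Sobolev inequality can be applied to it.

- For Theorem 1.2, we expand the solution to high order. The variance of each term varies on scale $1$, because translations and rotations can be transferred from the random field to the cutoffs. This converts energy bounds into pointwise bounds with an arbitrarily small loss.

- For Theorem 1.1(ii), a single focus is too brief to have an effect. However, the backward light cones of the points of a null line meet $\{t=0\}$ in tangent circles, which hardly overlap. Hence data of size $A$ can sustain a focus of size $B$ which travels along that line. We shape it into a lens that traps characteristics and raises their frequency at the rate $\delta^{-1}B^k$.

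The use of a moving focus to shift frequencies is known in laser physics [13]. Amplification along trapped rays of linear equations with prescribed coefficients was studied by Colombini and Rauch [6]. Our passage from linear to nonlinear growth through accurate approximate solutions is in the spirit of Grenier [10].

Section 2 reduces global existence to the construction of an approximate solution. Theorem 1.1(i) is proved in Section 3 and Theorem 1.2 in Section 4. The lens is constructed in Section 5, and Theorem 1.1(ii) is proved in Section 6.

### 1.3. Notation

We write (1.1) as
$$
\Box\phi=\mathcal N(\phi):=(g^{\alpha\beta}(\partial\phi)-m^{\alpha\beta})\partial^2_{\alpha\beta}\phi,\qquad\Box=\partial_t^2-\Delta .
$$
Let $r=|x|$ and $\bar\partial_i=\partial_i+\frac{x_i}r\partial_t$. The letter $\Gamma$ denotes any of the fields $\partial_\alpha$, $\Omega=x_1\partial_2-x_2\partial_1$, $t\partial_t+r\partial_r$, $t\partial_i+x_i\partial_t$. Set
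$$
Z=\delta\Gamma,\qquad|f|_j=\sum_{|I|\le j}|Z^If|,\qquad E_j[u](t)=\big\||\partial u(t)|_j\big\|_{L^2}.
$$
Mixed norms $L^pL^q$ are taken in $(t,x)$.

## 2. From approximate solutions to global solutions

We use the standard inequalities (see [12, Chapter VI])
$$
\langle t-r\rangle|\partial f|\lesssim\delta^{-1}|f|_1,\qquad\langle t\rangle|\bar\partial f|\lesssim|\Gamma f|,\tag{2.1}
$$
$$
|f|\lesssim\delta^{-1}\langle t+r\rangle^{-1/2}\langle t-r\rangle^{-1/2}\big\||f(t)|_2\big\|_{L^2}.\tag{2.2}
$$
The second is the Klainerman–Sobolev inequality. Its dependence on $\delta$ comes from using $\|f\|_\infty\lesssim\delta^{-1}\sum_{|\alpha|\le2}\|(\delta\partial)^\alpha f\|_2$ on unit squares in the usual proof.

**Proposition 2.1.** *Fix $J\ge8$ and $\kappa>0$, and if $k=2$ assume (1.3). There is $K_0=K_0(k,J)$ such that the following holds for small $\delta$, with $t_1=\delta^{-K_0}$. Let $\bar\phi$ be smooth on $[0,t_1]\times\mathbb R^2$ and supported in $\{r\le t+1\}$, and put $e=\Box\bar\phi-\mathcal N(\bar\phi)$. Suppose that $B^k\le\delta^{1+\kappa}$ and*
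$$
|\partial\bar\phi|_{J+1}\le B\langle r\rangle^{-1/2},\qquad E_J[\bar\phi]\le1,\qquad\int_0^{t_1}\big\||e|_J\big\|_{L^2}dt\le\delta^{1+\kappa}B.\tag{2.3}
$$
*Then the solution $\phi$ with the Cauchy data of $\bar\phi$ is global and smooth, and*
$$
\sup_{t\ge0}E_J[\phi]\lesssim\sup_{t\le t_1}E_J[\bar\phi]+\delta B .
$$

*Proof.* **Step 1: $t\le t_1$.** The difference $u=\phi-\bar\phi$ has zero data and satisfies $\Box u=\mathcal N(\bar\phi+u)-\mathcal N(\bar\phi)-e$. Computing its time derivatives from this equation gives
$$
E_J[u](0)\lesssim\delta\big\||e(0)|_{J-1}\big\|_{L^2}\lesssim\int_0^\delta\big\||e|_J\big\|_{L^2}dt .
$$
Make the bootstrap assumption $E_J[u]\le\delta B$. By (2.2), $|\partial u|_{J-2}\lesssim B\langle r\rangle^{-1/2}$.

Apply $Z^I$, $|I|\le J$, and move the principal term to the left. Apart from the terms coming from $e$, each remaining term has at least $k+1$ factors, at least one of which involves $u$. Exactly one factor carries two derivatives $\partial$, and we apply (2.1) to it. We estimate the $u$-factor of highest order in $L^2$ and all the others pointwise. The resulting coefficient is at most
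$$
C\delta^{-1}B^k\langle r\rangle^{-k/2}\langle t-r\rangle^{-1}\lesssim\delta^\kappa\langle t\rangle^{-1}.\tag{2.4}
$$
The same bound holds for $\partial(g^{\alpha\beta}(\partial\phi))$. The energy inequality gives $E_J[u]\lesssim t_1^{C\delta^\kappa}\delta^{1+\kappa}B\lesssim\delta^{1+\kappa}B$, which closes the bootstrap.

**Step 2: $t\ge t_1$.** Assume $E_J[\phi]\le\delta^{-1}$. Using (2.1), (2.2) and integration in $r$ from $r=t+1$, we get
$$
|\partial\phi|_{J-2}\lesssim\delta^{-2}t^{-1/2}\langle t-r\rangle^{-1/2},\qquad|\bar\partial Z^I\phi|\lesssim\delta^{-3}t^{-3/2}\langle t-r\rangle^{1/2}\quad(|I|\le J-3).
$$
Below, $C$ depends only on $k$ and $J$. The terms of $\mathcal N$ of degree at least four contribute $O(\delta^{-C}t^{-3/2})E_J^2$ to the energy identity. When $k\ge3$ there are no other terms.

When $k=2$ we use Alinhac's multiplier $e^{\arctan(r-t)}\partial_tZ^I\phi$ from [2]. It produces a positive term comparable to
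$$
D=\sum_{|I|\le J}\|\langle t-r\rangle^{-1}\bar\partial Z^I\phi\|_{L^2}^2 .
$$
Commutation with $\Gamma$ preserves the null condition. Hence every term generated by $G$, through commutation or through integration by parts, contains a factor with a derivative $\bar\partial$. If this is one of the two factors estimated pointwise, the contribution is $O(\delta^{-C}t^{-2})E_J^2$. Otherwise it is $O(\delta^{-C}t^{-1})D^{1/2}E_J$, and we absorb $D$.

In all cases an energy $\tilde E\sim E_J[\phi]^2$ satisfies $\tilde E'\lesssim\delta^{-2C}t^{-3/2}\tilde E$. With $K_0=4C+2$ we obtain $E_J[\phi](t)\lesssim E_J[\phi](t_1)\lesssim1$. This closes the bootstrap, and the solution remains smooth by the usual continuation criterion. ∎

## 3. Global existence below the critical exponent

The local smoothing theorem [11] states that, for every $\sigma>0$,
$$
\|e^{it|D|}f\|_{L^4([1,2]\times\mathbb R^2)}\le C_\sigma\|f\|_{W^{\sigma,4}} .
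$$
Rescaling and summing over dyadic time intervals, we get
$$
\|e^{\pm it|D|}f\|_{L^4([0,T]\times\mathbb R^2)}\le C_\sigma T^{1/4+\sigma}\|f\|_{W^{\sigma,4}},\qquad T\ge1.\tag{3.1}
$$

**Lemma 3.1.** *Let $\Box u=0$ with data $(f_0,\ \partial_1f_1+\partial_2f_2+f_3)$, where the $f_i$ are supported in the unit disc and $|\partial^\alpha f_i|\le C_\alpha A\delta^{-|\alpha|}$. Then, for $T\ge1$ and $\sigma>0$,*
$$
|u|\lesssim A\delta^{-1/2}\langle t\rangle^{-1/2},\qquad\|u\|_{L^4([0,T]\times\mathbb R^2)}\lesssim AT^{1/4}(T/\delta)^\sigma.\tag{3.2}
$$

*Proof.* The second bound follows from (3.1), the $L^4$ boundedness of the Riesz transforms, and $\||D|^{-1}f_3\|_4\lesssim\|f_3\|_{4/3}$.

For the first, consider $e^{\pm it|D|}$ composed with a multiplier of order zero localized to $|\xi|\sim\mu$. Its kernel is
$$
O\big(\mu^2\langle\mu t\rangle^{-1/2}\langle\mu(t-r)\rangle^{-3}\big).
$$
The integral of this bound over any unit disc is $O(\min(\mu^{1/2},\mu^{3/2})\langle t\rangle^{-1/2})$. For $\mu\ge\delta^{-1}$ we gain a factor $(\delta\mu)^{-2}$ by moving $\Delta$ onto the data. The term with $f_3$ has an extra factor $\mu^{-1}$. Summing over dyadic $\mu$ gives the result. ∎

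**Proof of Theorem 1.1(i).** We may take $J\ge8$. Let $\bar\phi$ be the free wave with data $(\phi_0,\phi_1)$, so that $E_J[\bar\phi]\lesssim A$. Each $Z^I\bar\phi$ is a free wave with admissible data. Hence the data of $\Gamma Z^I\bar\phi$ have the form required in Lemma 3.1, and (3.2) holds for
$$
M=\sum_\Gamma|\Gamma\bar\phi|_{J+1}.
$$
Take $B=CA\delta^{-1/2}$ with $C$ large, and define $\kappa>0$ by $k(\frac12-\varepsilon_0)=1+2\kappa$. Then the first two conditions in (2.3) hold, and $B^k\lesssim\delta^{1+2\kappa}$.

For $k\ge3$ we have $|\mathcal N(\bar\phi)|_J\lesssim\delta^{-1}M^{k+1}$. For $k=2$, the null condition and (2.1) give $|\mathcal N(\bar\phi)|_J\lesssim\delta^{-1}(\langle t\rangle^{-1}M^3+M^4)$. In both cases
$$
|\mathcal N(\bar\phi)|_J\lesssim\delta^{-1}B^{k-1}\langle t\rangle^{-1}M^2 .
$$
Apply the Cauchy–Schwarz inequality and (3.2) on dyadic time intervals. Since $A^2\sim\delta B^2$, we find
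$$
\int_0^{t_1}\big\||\mathcal N(\bar\phi)|_J\big\|_{L^2}dt\lesssim\delta^{-1}B^{k-1}A^2(t_1/\delta)^{2\sigma}\lesssim\delta^{1+2\kappa}B\,(t_1/\delta)^{2\sigma}.
$$
For small $\sigma$ this gives the last condition in (2.3). Proposition 2.1 yields a global solution with $E_J[\phi]\lesssim A$, which implies (1.5). ∎

## 4. Random data

Put $\eta=A\delta^{-1/k}$. Under the assumption of Theorem 1.2 this is a positive power of $\delta$. For a random variable $Y\ge0$, write $Y\preceq y$ if $(\mathbb EY^q)^{1/q}\le C_{q,\sigma}\delta^{-\sigma}y$ for all $q<\infty$ and $\sigma>0$.

Let $\phi^{(1)}$ be the free wave with data (1.7). For $n\ge2$, let $\phi^{(n)}$ solve $\Box\phi^{(n)}=\mathcal N_n$ with zero data, where $\mathcal N_n$ is the coefficient of $\lambda^n$ in the formal expansion of $\mathcal N(\sum_l\lambda^l\phi^{(l)})$. Then $\phi^{(n)}$ is supported in $\{r\le t+1\}$ and is a polynomial of degree $n$ in the Gaussian field. It is also a polynomial in the parameter $\mathbf p$ consisting of $\chi_0$, $\chi_1$ and finitely many Taylor coefficients of $g-m$.

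**Lemma 4.1.** *For all $n$, $j$ and $\mathbf p$, without any null condition,*
$$
\sup_{t\le t_1}E_j[\phi^{(n)}]\preceq A\eta^{n-1},\qquad\sup_{t\le t_1,\,x}\langle r\rangle^{1/2}|\partial\phi^{(n)}|_j\preceq A\eta^{n-1}.\tag{4.1}
$$

*Proof.* We use induction on $n$. For $n=1$ the energy bound is immediate. For $n\ge2$, $\mathcal N_n$ is a sum of products of $l+1$ earlier terms with $l\ge k$. Arguing as for (2.4), and using $\delta^{-1}A^l\le\eta^l$, we have
$$
\sup_{t\le t_1}\langle t\rangle\big\||\mathcal N_n|_j\big\|_{L^2}\preceq\sum_{l=k}^{n-1}\delta^{-1}A^{l+1}\eta^{n-l-1}\lesssim A\eta^{n-1}.\tag{4.2}
$$
The energy inequality for $\Box$ gives the first bound in (4.1).

To deduce the second, let $F_{\mathbf p}=(Z^I\partial\phi^{(n)})_{|I|\le j}$ and $\mathfrak m(t,x)=\mathbb E|F_{\mathbf p}(t,x)|^2$. Let $\tau$ be a Euclidean motion close to the identity. The change of variables $x\mapsto\tau x$ preserves the law of the Gaussian field. It replaces $\mathbf p$ by a parameter $\mathbf p(\tau)$, with moved cutoffs and rotated coefficients, which does not depend on $\delta$. It also transforms the fields $\Gamma$ and $\partial$ linearly with constant coefficients. Therefore
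$$
\mathfrak m(t,\tau x)=\mathbb E\,|\mathsf M(\tau)F_{\mathbf p(\tau)}(t,x)|^2,
$$
where the matrix $\mathsf M(\tau)$ is smooth and independent of $\delta$.

Differentiate this identity up to twice in $\tau$ at the identity. A directional derivative of a polynomial is a fixed linear combination of finitely many of its values. So the energy bound, which holds for every $\mathbf p$, gives
$$
\sum_{|\alpha|+l\le2}\|\partial_x^\alpha\Omega^l\mathfrak m(t)\|_{L^1}\lesssim\delta^{-\sigma}(A\eta^{n-1})^2 .
$$
The left side controls $\sup_x\langle r\rangle\mathfrak m$. To see this, integrate $\partial_1\partial_2\mathfrak m$ when $r\le1$, and integrate $\partial_r\mathfrak m$ and $\partial_r\Omega\mathfrak m$ in polar coordinates when $r\ge1$.

All moments of a Gaussian polynomial of bounded degree are comparable [14, Chapter 5]. Hence $\langle r\rangle^{1/2}|F_{\mathbf p}(t,x)|\preceq A\eta^{n-1}$, uniformly in $(t,x)$ and for every $j$. Finally, apply the $W^{1,q}$ Sobolev inequality on spacetime cubes of side $\delta$. The support is covered by $\delta^{-C}$ such cubes, so taking the supremum costs only $\delta^{-C/q}$, with $q$ arbitrary. ∎

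**Proof of Theorem 1.2.** Write $A^k=\delta^{1+2\kappa}$. Take $J=8$, $B=A\delta^{-\kappa/k}$ and $\bar\phi=\sum_{n\le n_0}\phi^{(n)}$. The error $e$ consists of products of total degree greater than $n_0$ and a Taylor remainder. The argument for (4.2) gives
$$
\int_0^{t_1}\big\||e|_J\big\|_{L^2}dt\preceq A\eta^{n_0}.
$$
Choose $n_0\ge k$ with $\eta^{n_0}\le\delta^{2+\kappa}$. By Lemma 4.1 and Chebyshev's inequality, (2.3) holds with probability at least $1-C_N\delta^N$. Proposition 2.1 completes the proof. ∎

## 5. Construction of a moving lens

From now on $\mathcal G\not\equiv0$ and $\varepsilon_0>\varepsilon_k^\sharp$. After a rotation, $\mathcal G(e_1,\omega')\ne0$ for some $\omega'\ne e_1=(1,0)$. Put
$$
P(U)=\tfrac12G^{\alpha\beta}(U)(\hat e_1)_\alpha(\hat e_1)_\beta .
$$

Let $R=\delta^{-1}$ and write $\phi(t,x)=\delta\Phi(Rt,Rx)$. Then $\Phi$ solves the same equation. Admissibility means that its data are supported in $\{|x|\le R\}$ and are $O(A)$ together with all their derivatives. Fix $0<\kappa\le\min\{\frac1{100},k(\varepsilon_0-\varepsilon_k^\sharp)\}$ and an integer $K\ge1$, and set
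$$
a=R^{\kappa-1},\qquad B=a^{1/k},\qquad t_0=R/4,\qquad T=\lceil Ka^{-1}\log R\rceil .
$$
Then $BR^{-1/2}\le A$ and $T=o(R)$. We always take $R$ large depending on $K$.

### 5.1. The free wave

For $f\in C_c^\infty(\{|\xi|>\xi_1\})$ and $v$ close to $1$, define
$$
\psi=\operatorname{Re}\int e^{i(x\cdot\xi-t|\xi|)}f(\xi)\,d\xi,\qquad\mathcal Tu(t,x)=u(t-2\pi,\,x-2\pi ve_1),\qquad X=x-vte_1 .
$$
Let $\mathcal C\subset\mathbb S^1\setminus\{e_1\}$ be the compact set of directions in $\operatorname{supp}f$. By stationary phase, with $s=t-2\pi n$,
$$
|\partial^\alpha\mathcal T^n\psi|\le C_{\alpha,N}\langle s\rangle^{-1/2}\langle d(s)\rangle^{-N},\qquad d(s)=\operatorname{dist}\big(X,\,s(\mathcal C-ve_1)\big).\tag{5.1}
$$
Moreover,
$$
d(s)+d(s')\ge c|s-s'|,\qquad d(0)=|X|\le d(s)+3|s|.\tag{5.2}
$$
For the first inequality, consider $s(\omega-ve_1)-s'(\omega'-ve_1)$ with $\omega,\omega'\in\mathcal C$. If $s\ge s'\ge0$, its inner product with $\omega$ is at least $(s-s')(1-v\omega_1)$. The case of two negative values is symmetric. If the signs differ, take the inner product with $e_1$.

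It follows that $\Psi_v=\sum_{n\in\mathbb Z}\mathcal T^n\psi$ is a free wave which is $2\pi$-periodic in $t$ at fixed $X$. For bounded $X$ the series converges rapidly and is smooth in $(t,X,v)$. Define
$$
V(X)=\frac1{2\pi}\int_0^{2\pi}P\big(\partial\Psi_1(t,X+te_1)\big)\,dt .
$$

**Lemma 5.1.** *One can choose $f$ so that*
$$
\partial_1V(0)=-\gamma<0,\qquad\partial_2V(0)=0,\qquad\partial_2^2V(0)>0.\tag{5.3}
$$

*Proof.* By Poisson summation, $\Psi_1$ is obtained from $\psi$ by restricting the integral to the parabolas $|\xi|-\xi_1=l$, $l=1,2,\dots$. By concentrating $f$, we can therefore approximate in $C^\infty_{\rm loc}$ any finite real sum of plane waves with frequencies on these parabolas. Conditions (5.3) persist at a nearby point under small perturbations, and a translation moves that point to the origin. So it suffices to obtain (5.3) for such a finite sum.

Take $\xi^0$ in the direction $\omega'$ on the parabola $|\xi|-\xi_1=1$, and two other nearby points $\xi^1,\xi^2$ on it. Put $\zeta^j=(-|\xi^j|,\xi^j)$ and $s_j=X\cdot\xi^j-t$, and consider
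$$
\sin s_0+\tfrac12\sin2s_0+\epsilon\sum_{j=1}^2(\alpha_j\sin s_j-\beta_j\cos s_j).
$$
With $\varkappa_j=\xi^j-\xi^0$, the corresponding average is
$$
V=\text{const}+\epsilon\nu\sum_{j=1}^2\big(\nabla P(\zeta^0)\cdot\zeta^j\big)\big(\alpha_j\cos(\varkappa_j\cdot X)+\beta_j\sin(\varkappa_j\cdot X)\big)+O(\epsilon^2).
$$
Here $\nu$ is the mean of $(\cos s+\cos2s)^{k-1}\cos s$. It is positive, because $1$ is a sum of $k-1$ numbers from $\{\pm1,\pm2\}$. The factors $\nabla P(\zeta^0)\cdot\zeta^j$ are close to $kP(\zeta^0)\ne0$.

The vectors $\varkappa_1,\varkappa_2$ are linearly independent and have nonzero second components. We can thus choose the $\beta_j$ so that the coefficient of $\epsilon$ has gradient $(-1,0)$ at $X=0$, and the $\alpha_j$ so that its derivative $\partial_2^2$ equals $1$ there. For small $\epsilon>0$, (5.3) holds at a point near $0$. ∎

Fix this $f$, and set $v=1+aV(0)$. Let $\chi(t)$ be the piecewise linear function which equals $1$ on $[t_0-\frac1a,t_0+T+\frac1a]$ and vanishes outside $I=[t_0-\frac2a,t_0+T+\frac2a]$. Define
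$$
\Phi^0=B\sum_n\chi(2\pi n)\,\mathcal T^n\psi .
$$
By (5.1) and (5.2), with constants independent of $K$,
$$
|\partial^\alpha\Phi^0|\lesssim B\big(1+|X|+\operatorname{dist}(t,I)\big)^{-1/2},\qquad|\partial^\alpha(\mathcal T^{-1}-1)\Phi^0|\lesssim aB\langle X\rangle^{-1/2}.\tag{5.4}
$$
In particular, at $t=0$ all derivatives of $\Phi^0$ are $O(BR^{-1/2})=O(A)$. By (5.1) they are $O(|x|^{-\infty})$ for $|x|\ge3R/4$. Also
$$
\Phi^0=B\Psi_v+O(R^{-\infty})\quad\text{for }|X|\le1,\ \ t_0\le t\le t_0+T+8\pi,\tag{5.5}
$$
together with all derivatives.

### 5.2. The nonlinear correction

Since $aT\gg1$, the energy inequality alone does not control the nonlinear correction. We use the fact that the lens is thin. Put $w=\min\{\langle x_2\rangle,R^{1/4}\}$, and on a time interval $[0,R']$ with $1\le R'\le R$ define
$$
\|u\|_j=\sum_{|\alpha|\le j}\Big(\|\partial^\alpha\partial u\|_{L^\infty L^2}+R^{-3/8}\|w^{-1/2}\partial^\alpha\partial u\|_{L^2L^2}\Big),\qquad
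\|F\|_j^*=R^{3/8}\sum_{|\alpha|\le j}\|w^{1/2}\partial^\alpha F\|_{L^2L^2}.
$$

**Lemma 5.2.** $\ \|u\|_j\lesssim\|\partial u(0)\|_{H^{j+2}}+\|\Box u\|^*_{j+2}$.

*Proof.* For $\tau\ge1$ we claim
$$
\sup_{x_2}\int_0^\tau\!\!\int|e^{it|D|}h|^2dx_1dt\lesssim\tau^{1/2}\|h\|_{H^1}^2 .
$$
For the part $|\xi_2|\le\tau^{-1/2}$ this follows from the Cauchy–Schwarz inequality in $\xi_2$. On each of the sets $\pm\xi_2\ge\tau^{-1/2}$, change variables from $\xi_2$ to $|\xi|$ and use Plancherel's theorem in $(t,x_1)$. The Jacobian satisfies $|\xi|/|\xi_2|\le\tau^{1/2}|\xi|$, which proves the claim. Consequently
$$
\|w^{-1/2}e^{it|D|}h\|^2_{L^2([0,\tau]\times\mathbb R^2)}\lesssim b(\tau)\|h\|_{H^1}^2,\qquad b(\tau)=\tau^{1/2}\log R+\tau R^{-1/4}.\tag{5.6}
$$
Since $b(R)\lesssim R^{3/4}$, this estimate and its dual control the homogeneous solution and the $L^\infty L^2$ norm of the Duhamel term.

It remains to bound on $L^2L^2$ the operator with kernel $1_{s<t}\,w^{-1/2}e^{\pm i(t-s)|D|}\langle D\rangle^{-2}w^{-1/2}$. Decompose $\{s<t\}$ into unit triangles along the diagonal and dyadic squares. The squares of side $\tau$ have disjoint projections on both axes, so by (5.6) they contribute norm $O(b(\tau))$ together. The triangles contribute $O(1)$. The sum over dyadic $\tau\le R$ is $O(R^{3/4})$. Commuting with $\partial^\alpha$ completes the proof. ∎

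**Proposition 5.1.** *For every $N$ there is a function $\bar\Phi=\Phi^0+u$ on $[0,R/2]\times\mathbb R^2$, where $u$ has zero Cauchy data, such that for each $j$ and large $R$,*
$$
\|\partial u\|_{C^j}\le BR^{-1/10},\qquad\|\partial(\mathcal T^{-1}-1)u\|_{C^j}\le aBR^{-1/10},\qquad\|\Box\bar\Phi-\mathcal N(\bar\Phi)\|_{L^1H^3}\le R^{-N}.\tag{5.7}
$$

*Proof.* Let $u_0=0$, and solve $\Box u_{n+1}=\mathcal N(\Phi^0+u_n)$ on $[0,R]$ with zero data. By (5.4), $\mathcal N(\Phi^0)$ and its derivatives are $O(aB\langle X\rangle^{-3/2})$. Hence
$$
\|u_1\|_j\lesssim\|\mathcal N(\Phi^0)\|_{j+2}^*\lesssim aBR^{7/8}\log R\lesssim BR^{-1/9}.\tag{5.8}
$$
Suppose that $u$ and $u'$ are $O(BR^{-1/9})$ in all the norms $\|\cdot\|_j$. Then any product of $k$ derivatives of $\Phi^0,u,u'$ is bounded by
$$
Ca\big(\langle X\rangle^{-1}+R^{-2/9}\big)\lesssim aR^{1/36}w^{-1}.
$$
Therefore
$$
\|\mathcal N(\Phi^0+u)-\mathcal N(\Phi^0+u')\|_j^*\lesssim aR^{3/4+1/36}\|u-u'\|_{j+1}\le R^{-1/5}\|u-u'\|_{j+1}.\tag{5.9}
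$$
By induction, $\|u_{n+1}-u_n\|_j\lesssim BR^{-1/9-n/5}$ for all $j$ and $n$. For $u=u_n$ with $n$ large, this gives the first and third bounds in (5.7).

For the second bound, note that $\mathcal T$ commutes with $\Box$ and $\mathcal N$. Let $u'=\mathcal T^{-1}u_n$. By (5.4), the difference $\mathcal N(\mathcal T^{-1}\Phi^0+u')-\mathcal N(\Phi^0+u')$ and its derivatives of order at most $j$ are bounded by
$$
CaB\langle X\rangle^{-1/2}\Big(a\langle X\rangle^{-1}+\sum_{|\alpha|\le j+1}|\partial^\alpha\partial u'|^k\Big).
$$
As in (5.8), and since $w\le\langle X\rangle$, its norm $\|\cdot\|_j^*$ is $O(aBR^{-1/9})$.

The Cauchy data of $(\mathcal T^{-1}-1)u_{n+1}$ are those of $u_{n+1}$ at $t=2\pi$, translated. For $t\le2\pi$, (5.4) gives $\|\mathcal N(\Phi^0)\|_{H^j}\lesssim aBR^{-1/2}$, so the energy inequality bounds these data by $CaBR^{-1/2}$. Lemma 5.2, (5.9) and induction now give $\|(\mathcal T^{-1}-1)u_n\|_j\lesssim aBR^{-1/9}$ on $[0,R-2\pi]$. The Sobolev inequality finishes the proof. ∎

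From (5.4) and (5.7), with $C_j$ independent of $K$ and $N$,
$$
\int_0^{t_0}\|\partial\bar\Phi(t)\|_{C^j}^kdt\le C_j,\qquad\int_{t_0}^{t_0+T}\|\partial\bar\Phi(t)\|_{C^j}^kdt\le C_jK\log R,\tag{5.10}
$$
where the $C^j$ norms include time derivatives. Thus $H^j$ energy estimates around $\bar\Phi$, in either time direction, lose a constant on $[0,t_0]$ and a factor $R^{C_jK}$ on $[t_0,t_0+T]$.

## 6. Trapped characteristics and the growth mechanism

### 6.1. The characteristics

Let $h(t,x,\xi)>0$ be defined by $g^{\alpha\beta}(\partial\bar\Phi)\zeta_\alpha\zeta_\beta=0$ for $\zeta=(-h,\xi)$. Write $\xi=|\xi|(\cos\theta,\sin\theta)$ and
$$
h=|\xi|\big(1+a\,p(t,X,\theta)\big),\qquad p^0=p|_{\theta=0},\qquad p^1=\partial_\theta p|_{\theta=0}.
$$
For a function $F(t,X)$, put $\bar F=\frac1{2\pi}\int_t^{t+2\pi}F(s,X)\,ds$. The function $p$ is bounded together with all its derivatives. By (5.5) and (5.7), for $|X|\le1$ and $t_0\le t\le t_0+T+4\pi$,
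$$
p(t+2\pi,X,\theta)-p(t,X,\theta)=O(aR^{-c}),\qquad\bar p^0=V+O(R^{-c}),\tag{6.1}
$$
together with all derivatives, where $c=\min\{\frac1{10},\frac1{2k}\}$.

A *broken ray* is a solution of $\dot x=\partial_\xi h$, $\dot\xi=-\partial_xh$ which is allowed to jump by $O(R^{-3})$ in the coordinates $(x,\theta,\log|\xi|)$ at the times $t_0+n$, $n\in\mathbb N$.

**Lemma 6.1.** *Consider a broken ray which starts at time $t_0$ within $O(R^{-3})$, in these coordinates, of $X=0$, $\xi=R^{10}e_1$. Then*
$$
|\xi(t)|\ge\tfrac12R^{10}e^{\gamma a(t-t_0)/2},\qquad t_0\le t\le t_0+T .
$$

*Proof.* Make the bootstrap assumption $|X|\le r_0$, $|\theta|\le\sqrt a$, where $r_0$ is a small constant. Hamilton's equations read
$$
\begin{aligned}
\dot X_1&=a\big(p^0-V(0)\big)-\tfrac12\theta^2+O(a^{3/2}),&\dot X_2&=\theta+ap^1+O(a^{3/2}),\\
\dot\theta&=-a\partial_2p^0+a\theta(\partial_1p^0-\partial_2p^1)+O(a^2),&\tfrac d{dt}\log|\xi|&=-a\partial_1p^0+O(a^{3/2}).
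\end{aligned}\tag{6.2}
$$
Since $R^{-3}\le a^2$, the jumps can be included in the error terms after integration.

We first average in time. For $F$ which is $2\pi$-periodic up to $O(a)$, let
$$
F^*=\int_0^{2\pi}\Big(\frac s{2\pi}-\frac12\Big)F(t+s,X)\,ds .
$$
Then $\partial_tF^*=F-\bar F+O(a)$ and $\overline{F^*}=O(a)$.

Replace $\theta$ by $\theta+a(\partial_2p^0)^*$. This turns $-a\partial_2p^0$ into $-a\partial_2\bar p^0$. It also adds $a\theta(\partial_2^2p^0)^*$ to $\dot\theta$ and $-a(\partial_2p^0)^*$ to $\dot X_2$, and both new coefficients have mean $O(a)$. The terms which still oscillate have the form $a\theta F$ in the equation for $\theta$, and $aF$ in the other equations. Subtracting $a\theta F^*$ or $aF^*$ from the corresponding unknown replaces $F$ by $\bar F$, within the stated errors. Thus, after changing the unknowns by $O(a)$, system (6.2) holds with $\bar p^0,\bar p^1$ in place of $p^0,p^1$.

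In the new unknowns set
$$
\mathcal E=\frac{\theta^2}{2a}+\bar p^0+\theta\bar p^1-V(0).
$$
By (6.1), $\partial_t\bar p^i=O(aR^{-c})$. Differentiating and using the averaged system gives
$$
\dot{\mathcal E}=a(\partial_1\bar p^0)\,\mathcal E+O(aR^{-c}),\qquad\dot X_1=a\mathcal E-\theta^2+O(a^{3/2}).
$$
In the bootstrap region $\partial_1\bar p^0\le-\frac34\gamma$, and initially $\mathcal E=O(R^{-c})$. The first equation therefore gives $\mathcal E=O(R^{-c})$ throughout. The second then gives $X_1\le CaTR^{-c}=o(1)$. So
$$
\frac{\theta^2}{2a}+V(X)-V(0)=o(1),\qquad X_1\le o(1).
$$
By (5.3), $V(X)-V(0)\gtrsim|X_1|+X_2^2$ when $X_1\le0$ and $|X|\le2r_0$. It follows that $X=o(1)$ and $\theta=o(\sqrt a)$, which closes the bootstrap. The averaged equation for $\log|\xi|$ now gives the conclusion. ∎

### 6.2. The linearized equation

Let $\mathscr L$ be the linearization of (1.1) at $\bar\Phi$. Below, $C$ and $C_j$ are independent of $K$, $N$ and $\varepsilon_0$.

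**Lemma 6.2.** *There is a real solution of $\mathscr Lz=0$ on $[0,t_0+T]$, with data at $t=0$ supported in $\{|x|\le R\}$, such that*
$$
\|\partial z(0)\|_{H^j}\lesssim R^{10j},\qquad\sup_t\|\partial z(t)\|_{H^7}\le R^{CK},\qquad\|\Pi\,\partial z(t_0+T)\|_{L^2}\ge R^{-CK},
$$
*where $\Pi$ is the Fourier projection onto $\{|\xi|\ge R^{\gamma K/2}\}$.*

*Proof.* We use two standard tools from [16, Chapters VIII–IX]: the factorization of a strictly hyperbolic operator, and Egorov's theorem in the class $S^0_{2/3,1/3}$. Their bounds are uniform in $R$, because the coefficients of $\mathscr L$ are uniformly bounded with all derivatives.

Modulo smoothing operators, $\mathscr L=-(\partial_t-i\mathcal A')(\partial_t+i\mathcal A)$, where $\mathcal A$ has principal symbol $h$. The operator $\mathcal A$ differs from a real Fourier multiplier by a first-order operator with seminorms $O(a)$. So the propagator of $\partial_t+i\mathcal A$ on $[t_0,t_0+T]$ has norm at most $R^{C_jK}$ in $H^j$. Fix $0\ne\beta\in C_c^\infty(\mathbb R^2)$ and solve
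$$
(\partial_t+i\mathcal A)y=0,\qquad y(t_0)=R^{-7}e^{iR^{10}x_1}\beta(R^3X).
$$

Measure distances in the coordinates $(x,\theta,\log|\xi|)$. Let $\mathcal K_0$ be the $C_0R^{-3}$-neighborhood of $(vt_0e_1,R^{10}e_1)$, with $C_0$ large. Let $\mathcal K_{n+1}$ be the $2R^{-3}$-neighborhood of the image of $\mathcal K_n$ under the Hamiltonian flow from $t_0+n$ to $t_0+n+1$. The points of $\mathcal K_n$ are endpoints of broken rays. By Lemma 6.1, $|\xi|\ge\frac12R^{10}e^{\gamma an/2}$ on $\mathcal K_n$.

Choose operators $Q_n$ whose symbols are supported in $\mathcal K_n$, vary on the scale $R^{-3}$, and equal $1$ on the $R^{-3}$-neighborhood of the image of $\mathcal K_{n-1}$. Choose $Q_0$ so that $(1-Q_0)y(t_0)=O(R^{-\infty})$. Since $|\xi|\ge R^9$ on their supports, these symbols are bounded in $S^0_{2/3,1/3}$. If $\mathcal S_n$ is the propagator over the $n$-th unit interval, Egorov's theorem gives
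$$
(1-Q_{n+1})\mathcal S_nQ_n=O(R^{-\infty})
$$
between any two Sobolev spaces, uniformly in $n$.

There are at most $R$ steps, and each error is subsequently amplified by at most a power of $R$. Hence the part of $y(t)$ with $|\xi|\le\frac14R^{10}e^{\gamma a(t-t_0)/2}$ is $O(R^{-\infty})$ in every Sobolev norm. The same argument covers intermediate times. In particular $\mathscr Ly=O(R^{-\infty})$.

Let $z$ solve $\mathscr Lz=0$ with the Cauchy data of $\operatorname{Re}y$ at $t_0$, cut off to $\{|X|\le1\}$. The cutoff changes these data by $O(R^{-\infty})$. By (5.10), $\partial z=\partial\operatorname{Re}y+O(R^{-\infty})$ on $[t_0,t_0+T]$, and so
$$
(1-\Pi)\,\partial z(t_0+T)=O(R^{-\infty}).
$$
Since $\|\partial z(t_0)\|_{H^j}\sim R^{10j}$, the three estimates follow from (5.10). For the last one, apply the energy inequality backward from $t_0+T$. The support property follows from finite propagation speed. ∎

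### 6.3. Proof of Theorem 1.1(ii)

Let $\sigma=R^{-C_*K}$, with $C_*$ to be chosen, and take $N\ge2C_*K$ in Proposition 5.1. Let $\Phi$ be the solution of (1.1) whose data are those of $\Phi^0$, cut off between $|x|=3R/4$ and $|x|=R$, plus those of $\sigma z$.

By (5.7) and Lemma 6.2, the function $\bar\Phi+\sigma z$ solves the equation up to an error $O(\sigma^2R^{CK})$ in $L^1H^3$. Its data differ from those of $\Phi$ by $O(R^{-\infty})$. Apply the $H^3$ energy inequality to the difference, under the bootstrap assumption that its norm is at most $R^{-1}$. Using (5.10), we obtain
$$
\sup_{t\le t_0+T}\|\partial(\Phi-\bar\Phi-\sigma z)(t)\|_{H^3}\le\sigma^2R^{C'K},
$$
where $C'$ is independent of $C_*$. For $C_*\ge C+C'+2$ the bootstrap closes. Thus $\Phi$ is smooth up to time $t_0+T$, and $|\partial\Phi|\lesssim B$ there.

The function $\Phi^0$ has bounded frequency support, and $\partial u$ is bounded in every $H^j$. Hence $\Pi\,\partial\bar\Phi=O(R^{-\infty})$. By Lemma 6.2,
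$$
\|\partial\Phi(t_0+T)\|_{H^{s}}\ge R^{s\gamma K/2}\,\|\Pi\,\partial\Phi(t_0+T)\|_{L^2}\ge\tfrac12R^{(s\gamma/2-C-C_*)K}.
$$
Choose $s_0$ with $s_0\gamma/2\ge C+C_*+3$. It depends only on the equation. Returning to the original variables, with $t_\delta=(t_0+T)/R<1$, we have
$$
\|\partial\phi(t_\delta)\|_{H^{s_0}}\ge\delta^{-K}\tag{6.3}
$$
for all $R\ge R(K)$.

Finally, let $K=K(R)$ tend to infinity so slowly that $R\ge R(K)$, and that the implicit constants in the first estimate of Lemma 6.2 are at most $R$ for $j\le K$. The data of $\Phi^0$ are $O(A)$ in every $C^j$, uniformly in $K$. For fixed $j$ and large $R$, the data of $\sigma z$ have $C^j$ norm at most $R^{10j+30-C_*K}\le A$. The resulting family is therefore admissible, and (6.3) gives (1.6). ∎

## References

[1] A. Ai, M. Ifrim, D. Tataru, The time-like minimal surface equation in Minkowski space: low regularity solutions. *Invent. Math.* 235 (2024).

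[2] S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I. *Invent. Math.* 145 (2001), 597–618.

[3] J. Bourgain, Invariant measures for the 2D-defocusing nonlinear Schrödinger equation. *Comm. Math. Phys.* 176 (1996), 421–445.

[4] N. Burq, N. Tzvetkov, Random data Cauchy theory for supercritical wave equations I: local theory. *Invent. Math.* 173 (2008), 449–475.

[5] D. Christodoulou, *The Formation of Black Holes in General Relativity*. EMS, 2009.

[6] F. Colombini, J. Rauch, Smooth localized parametric resonance for wave equations. *J. Reine Angew. Math.* 616 (2008), 1–14.

[7] Y. Deng, A. Ionescu, F. Pusateri, On the wave turbulence theory of 2D gravity waves, II: propagation of randomness. arXiv:2504.14304.

[8] B. Ding, Z. Xin, H. Yin, Global smooth solutions of 2D quasilinear wave equations with higher order null conditions and short pulse initial data. *Sci. China Math.* 69 (2026), 667–736.

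[9] B. Ding, Z. Xin, H. Yin, Blowup of smooth solutions to 2D quasilinear wave equations with higher-order null conditions and short pulse initial data. arXiv:2610.18358.

[10] E. Grenier, On the nonlinear instability of Euler and Prandtl equations. *Comm. Pure Appl. Math.* 53 (2000), 1067–1091.

[11] L. Guth, H. Wang, R. Zhang, A sharp square function estimate for the cone in $\mathbb R^3$. *Ann. of Math.* 192 (2020), 551–581.

[12] L. Hörmander, *Lectures on Nonlinear Hyperbolic Differential Equations*. Springer, 1997.

[13] A. J. Howard et al., Photon acceleration in a flying focus. *Phys. Rev. Lett.* 123 (2019), 124801.

[14] S. Janson, *Gaussian Hilbert Spaces*. Cambridge University Press, 1997.

[15] S. Miao, L. Pei, P. Yu, On classical global solutions of nonlinear wave equations with large data. *Int. Math. Res. Not.* (2019).

[16] M. Taylor, *Pseudodifferential Operators*. Princeton University Press, 1981.
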